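\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Sums of squares, Springer maps and stratified Mukai flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fu's theorem that stratified Mukai flops connect
any two Springer maps with equal image and equal degree. The image and the
degree determine an explicit sum of squares, from which we read off the
Levi subgroup.
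\end{abstract}

\section{Introduction}

Let $G$ be the adjoint group of a complex simple Lie algebra $\fg$, and let
$P\subset G$ be a parabolic subgroup. By a theorem of Richardson
(\cite{Ric}), the moment map $T^*(G/P)\to\fg$ is projective and generically
finite onto the closure of a nilpotent orbit $\cO$. It is called the
\emph{Springer map} of $P$, and $P$ is called a \emph{polarization} of $\cO$.
Namikawa (\cite{Na1}) showed that two birational Springer maps onto
$\overline{\cO}$ are connected by locally trivial families of stratified
Mukai flops. Fu (\cite{Fu}, Theorem 5.2 and Corollary 5.9) extended this to
any two Springer maps onto $\overline{\cO}$ of equal degree. We give a new
proof of Fu's result (Theorem \ref{main} and Corollary \ref{flops}).

The difficulty is to show that the orbit and the degree determine the Levi
subgroup of $P$ up to conjugacy. The argument of \cite{Fu} starts from
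Hirai's theorem (\cite{Hi}), which lists ten basic relations between
polarizations and rests on finding the orbit of every parabolic subgroup.
Seven of the relations change the degree; this is shown with Hesselink's
formula (\cite{He}) and, in exceptional types, with Picard groups and the
normality of certain orbit closures. One must then control, type by type,
the chains of relations along which these changes cancel. Later work of
Namikawa (\cite{Na2}) and of Losev, Mason-Brown and Matvieievskyi
(\cite{LMM}) recovers the Levi subgroup from the covering of $\cO$ defined
by $P$. To apply it here, one would first have to show that the two
coverings are isomorphic, knowing only that their degrees agree.

Our proof uses a single invariant. If $L$ is a Levi subgroup of $P$, with
positive roots $\Phi_L^+$ and Weyl group $W_L$, put
$$F=\sum_{w\in W/W_L}\ \prod_{\alpha\in\Phi_L^+}(w\alpha)^2 .$$
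There are three steps.

(i) The localization formula on $G/P$ shows that $F$ depends only on the
orbit and the degree (Proposition \ref{class}). Neither of them has to be
computed.

(ii) The polynomial $F$ determines $L$. In classical types one looks at its
leading term (Proposition \ref{classical}), and in exceptional types at its
degree and its mean value (Proposition \ref{exceptional}). One evaluation
of $F$ separates the remaining pairs, which occur in $D_{2k}$ and $E_7$.

(iii) Parabolic subgroups with a common Levi subgroup are connected by
crossing walls, and each crossing which changes the conjugacy class is a
family of flops (Lemmas \ref{walls} and \ref{family}).

Thus the results of Hirai and Hesselink, normality, and the analysis of
chains are not needed. Steps (i) and (ii) do not even use the classification
of nilpotent orbits. The proof is not case-free, since in exceptional types
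it uses the standard list of subdiagrams of the Dynkin diagram up to
conjugacy. In Section \ref{basic} we also reprove the description of the
flops by extremal contractions (\cite{Fu}, Theorem 6.1), and in the appendix
we record a formula for the ratio of two degrees.

The tools are classical. The products $\prod_{\alpha\in\Phi_L^+}\alpha$ were
studied by Macdonald (\cite{Ma1}). Equivariant classes entered the theory of
nilpotent orbits through the work of Joseph, Borho--Brylinski--MacPherson
and Rossmann (\cite{Jo}, \cite{BBM}, \cite{Ro}). Step (iii) is known, and is
included for completeness. What we believe to be new is the use of $F$ to
recover $L$.
\vspace{0.2cm}

\emph{Notations:} Fix a maximal torus $T$ of $G$, with root system $\Phi$,
positive roots $\Phi^+$, Weyl group $W$, and simple roots
$\Delta=\{\alpha_1,\dots,\alpha_r\}$ numbered as in \cite{Bou}. Give the real
span $V$ of $\Phi$ the invariant scalar product for which short roots have
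square length $2$; in simply laced types all roots count as short. We use it
to regard roots as linear functions on $V$.

For $I\subset\Delta$, let $\Phi_I$ be the root system spanned by $I$. Write
$W_I$ for its Weyl group, $w_I$ for the longest element of $W_I$, $N_I$ for
the number of its positive roots and $\rho_I$ for their half-sum. Let $P_I$
be the standard parabolic subgroup whose Levi subgroup $L_I$ has roots
$\Phi_I$, and let $\fu_I$ be the nilradical of its Lie algebra. (In \cite{Fu}
this group is indexed by the set $\Delta-I$ of marked nodes.) The Springer map
of $P_I$ is the second projection of
$$T^*(G/P_I)=G\times^{P_I}\fu_I=\{(gP_I,x)\mid x\in g\cdot\fu_I\}
\subset G/P_I\times\fg .$$
We denote its image by $\overline{\cO}_I$ and its degree by $d_I$. Two subsets
$I,J$ are \emph{conjugate} if $w\Phi_J=\Phi_I$ for some $w\in W$, that is, if
$L_I$ and $L_J$ are conjugate in $G$.

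\section{Equivariant classes}

For $I\subset\Delta$, define polynomials on $V$ by
$$\delta_I=\prod_{\alpha\in\Phi_I^+}\alpha,\qquad
F_I=\sum_{w\in W/W_I}(w\delta_I)^2=\frac1{|W_I|}\sum_{w\in W}(w\delta_I)^2 .$$
Then $F_I$ is non-negative and homogeneous of degree $2N_I$, and it depends
only on the conjugacy class of $I$.

\begin{Prop}\label{class}
If $\cO_I=\cO_J$, then $F_I/d_I=F_J/d_J$.
\end{Prop}

\begin{proof}
Let $S=T\times\CC^*$, where $\CC^*$ acts trivially on $G/P_I$ and by
homotheties, with weight $t$, on $\fg$. The subvariety $\overline{\cO}_I$ has
an equivariant class $[\overline{\cO}_I]$ in $H_S^*(\fg,\RR)=\RR[V][t]$.

The class of the subbundle $T^*(G/P_I)\subset G/P_I\times\fg$ is the Euler
class of the quotient bundle $G\times^{P_I}(\fg/\fu_I)$. Its push-forward to
$\fg$ is $d_I[\overline{\cO}_I]$, and this push-forward is integration over
$G/P_I$. By the localization formula (\cite{AB}), the integral is the sum,
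over the fixed points $wP_I$, of the product of the weights of the bundle
divided by the product of the tangent weights.

Put $R=\Phi^+-\Phi_I^+$. At the base point, the tangent weights are $-\beta$
for $\beta\in R$. The weights of $\fg/\fu_I$ are $t$ ($r$ times), $t\pm\alpha$
for $\alpha\in\Phi_I^+$, and $t-\beta$ for $\beta\in R$. Hence
$$d_I[\overline{\cO}_I]=t^r\sum_{w\in W/W_I}
w\Bigg(\prod_{\alpha\in\Phi_I^+}(t^2-\alpha^2)
\prod_{\beta\in R}\Big(1-\frac t\beta\Big)\Bigg).$$
So the coefficient of $t^r$ in $[\overline{\cO}_I]$ is $(-1)^{N_I}F_I/d_I$.
The same holds for $J$, and both $F_I$ and $F_J$ are non-negative.
\end{proof}

We shall extract information from $F_I$ by means of two lemmas. Let $\gamma$
be the standard Gaussian probability measure on $V$, and put
$$c_I=\delta_I(\rho_I)=\prod_{\alpha\in\Phi_I^+}(\alpha,\rho_I)>0 .$$
The first lemma is the easiest case of the Macdonald--Mehta integral
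(\cite{Ma2}).

\begin{Lem}\label{mean}
We have $\int_V F_I\,d\gamma=|W|\,c_I$.
\end{Lem}

\begin{proof}
By Weyl's denominator formula,
$$D(x):=\sum_{w\in W_I}\det(w)\,e^{(w\rho_I,x)}
=\prod_{\alpha\in\Phi_I^+}2\sinh\frac{(\alpha,x)}2 .$$
Thus, as $s$ decreases from $1$ to $0$, the function $s^{-N_I}D(sx)$ tends to
$\delta_I(x)$ and is bounded in absolute value by $|D(x)|$. Expanding the
square and using $\int e^{(v,x)}d\gamma(x)=e^{|v|^2/2}$, we find
$$\int_V D(sx)^2\,d\gamma(x)=|W_I|\,e^{s^2|\rho_I|^2}D(s^2\rho_I).$$
Divide by $s^{2N_I}$ and let $s\to0$. This gives
$\int\delta_I^2\,d\gamma=|W_I|\,c_I$, and the lemma follows because $\gamma$
is $W$-invariant.
\end{proof}

\begin{Lem}\label{rho}
Suppose that $\Phi$ is simply laced, that $\Phi_I\simeq\Phi_J$ and that
$F_I=F_J$. If $\rho_I$ lies in the weight lattice of $\Phi$, then
$\rho_J\in W\rho_I$.
\end{Lem}

\begin{proof}
Since $F_J(\rho_I)=F_I(\rho_I)\geq c_I^2>0$, some $\lambda\in W\rho_I$
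satisfies $\delta_J(\lambda)\neq0$. Moving $\lambda$ by $W_J$, we may assume
that the integers $(\lambda,\alpha)$, $\alpha\in J$, are positive, so that
$(\lambda,\alpha)\geq1=(\rho_J,\alpha)$. As $\rho_J$ is a non-negative
combination of $J$, we get $(\lambda,\rho_J)\geq|\rho_J|^2$. But
$|\lambda|=|\rho_I|=|\rho_J|$, hence $|\lambda-\rho_J|^2\leq0$.
\end{proof}

\section{Classical types}

\begin{Prop}\label{classical}
If $\fg$ is classical and $F_I=F_J$, then $I$ and $J$ are conjugate.
\end{Prop}

\begin{proof}
Write the roots of $A_{n-1}$, $B_n$, $C_n$ or $D_n$ as the usual linear forms
in independent variables $x_1,\dots,x_n$. The subset $I$ divides the variables
into blocks of sizes $p_1,\dots,p_s\geq1$, which carry the factors $A_{p_i-1}$
of $\Phi_I$, and a tail $y_1,\dots,y_m$, which carries a factor $B_m$, $C_m$
or $D_m$. Here $m=0$ in type $A$ and $m\neq1$ in type $D$. After replacing
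$x_n$ by $-x_n$ if necessary in type $D$, the polynomial $\delta_I$ is the
product of the Vandermonde determinants of the blocks and of
$$a\,y_1\cdots y_m\prod_{i<j}(y_i^2-y_j^2)\quad(\text{types }B,C),\qquad
\prod_{i<j}(y_i^2-y_j^2)\quad(\text{type }D),$$
where $a=2^m$ in type $C$ and $a=1$ in the other types. So $\delta_I$ consists
of $M=m!\prod p_i!$ distinct monomials, with coefficients $\pm a$. They all
have the same multiset $E$ of exponents: a block contributes
$0,1,\dots,p_i-1$, and the tail contributes $1,3,\dots,2m-1$ in types $B,C$
and $0,2,\dots,2m-2$ in type $D$.

Let $x^E$ be the monomial having these exponents in non-increasing order. In
the lexicographic order, no monomial of $w\delta_I$ exceeds $x^E$. Hence no
monomial of $(w\delta_I)^2$ exceeds $x^{2E}$, and the coefficient of $x^{2E}$
is $a^2$ if $x^E$ occurs in $w\delta_I$ and $0$ otherwise. Let $k$ be the
number of $w\in W$ with $wx^E=\pm x^E$. As $W$ contains all permutations, each
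of the $M$ monomials of $\delta_I$ is sent to $\pm x^E$ by exactly $k$
elements of $W$. The leading term of $F_I$ is therefore $kb\,x^{2E}$, where
$$b=\frac{a^2M}{|W_I|}=
\begin{cases}
1 & \text{if } m=0,\\
2^{-m},\ 2^{m},\ 2^{1-m} & \text{if $m>0$, in types $B$, $C$, $D$
respectively.}
\end{cases}$$
Thus $F_I$ determines $E$, then $k$, then $b$, then $m$. It also determines
the $p_i$ up to order: once the contribution of the tail is removed from $E$,
the multiplicity of $j$ is the number of blocks of size greater than $j$.

It follows that $\Phi_J=\sigma\Phi_I$ for a signed permutation $\sigma$, which
we can take in $W$ unless the type is $D$. In type $D$, we need $\sigma$ to
change an even number of signs. If $m>0$ or some $p_i$ is odd, we can arrange
this, because $\Phi_I$ is stable under changing the sign of $y_1$, or of a
whole block. Otherwise all coordinates of $\rho_I$ lie in $\frac12+\ZZ$, so
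$\rho_I$ is in the weight lattice. By Lemma \ref{rho},
$\sigma\rho_I\in W_J\rho_J\subset W\rho_I$. Since $x_1\cdots x_n$ is
$W$-invariant and does not vanish at $\rho_I$, the number of signs changed by
$\sigma$ is even.
\end{proof}

\section{Exceptional types}

By the \emph{type} of $I$ we mean its Dynkin diagram together with the lengths
of its roots; in $G_2$ and $F_4$, a tilde indicates short roots. We recall a
standard fact on root systems (\cite{BC}; see also \cite{GP}, Section 2.3 and
Appendix A).

\begin{Prop}\label{types}
In an exceptional root system, two subsets of $\Delta$ of the same type are
conjugate, except that in $E_7$ each of the types $3A_1$, $A_3+A_1$, $A_5$
consists of exactly two conjugacy classes.
\end{Prop}

The numbers $c_I$ are easy to compute. For $\alpha\in\Phi_I^+$, the factor
$(\alpha,\rho_I)$ is $|\alpha|^2/2$ times the height of the coroot
$\alpha^\vee$. If $m_1,m_2,\dots$ are the exponents of $W_I$, then the number
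of positive coroots of $\Phi_I$ of height $j$ is the number of $i$ with
$m_i\geq j$ (\cite{Hu}, Section 3.20). Therefore
\begin{equation}\label{c}
c_I=\prod_i m_i!\ \prod_{\alpha\in\Phi_I^+}\frac{|\alpha|^2}2 .
\end{equation}

\begin{Prop}\label{exceptional}
If $\fg$ is exceptional and $F_I=F_J$, then $I$ and $J$ are conjugate.
\end{Prop}

\begin{proof}
The degree of $F_I$ gives $N_I$, and Lemma \ref{mean} gives $c_I$. We claim
that these two numbers determine the type of $I$.

In $G_2$, only $\tilde A_1$ and $A_1$ share a value of $N$, and they have
$c=1$ and $c=3$. In $F_4$, the types which share a value of $N$ are the
following.
$$\begin{array}{c|cc|cc|ccc|cc}
 &\tilde A_1&A_1&\tilde A_2&A_2&\tilde A_2+A_1&A_2+\tilde A_1&B_2&C_3&B_3\\
\hline
N&1&1&3&3&4&4&4&9&9\\
c&1&2&2&16&4&16&24&5760&46080
\end{array}$$

In $E_6$, $E_7$ and $E_8$, regard $I$ as a subdiagram of $E_8$. The subdiagrams
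which contain $D_5$ or $A_6$ are
$$\begin{array}{c|cccccc}
 &D_5&D_5+A_1&A_6&A_6+A_1&D_5+A_2&A_7\\
N&20&21&21&22&23&28\\
\hline
 &D_6&E_6&E_6+A_1&D_7&E_7&E_8\\
N&30&36&37&42&63&120
\end{array}$$
Only $D_5+A_1$ and $A_6$ share a value of $N$, and $7$ divides $c$ for the
first but not for the second. All other subdiagrams have $N\leq16$. Deleting
their isolated nodes does not change $c$, and leaves one of
$$\begin{array}{c|cccccc}
 &\emptyset&A_2&2A_2&A_3&A_3+A_2&2A_3\\
c&1&2&4&12&24&144\\
\hline
 &A_4&A_4+A_2&A_4+A_3&D_4&D_4+A_2&A_5\\
c&288&576&3456&4320&8640&34560
\end{array}$$
(By (\ref{c}), a component $A_k$ contributes $1!\,2!\cdots k!$ and $D_4$
contributes $1!\,3!\,3!\,5!$.) These values are distinct, and $N$ then gives
the number of isolated nodes. The claim is proved.

By Proposition \ref{types}, only three types in $E_7$ remain. They are
represented by
$$I=\{\alpha_2,\alpha_5,\alpha_7\},\quad
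\{\alpha_2,\alpha_4,\alpha_5,\alpha_7\},\quad
\{\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7\}.$$
In each case $\rho_I$ is congruent to $\frac12(\alpha_2+\alpha_5+\alpha_7)$
modulo the root lattice, so it is in the weight lattice. Replacing $\alpha_2$
by $\alpha_3$ gives a subset $I'$ of the same type, for which
$(\rho_{I'},\alpha_1)$ is $-\frac12$, $-\frac32$, $-\frac52$ respectively.
Hence $\rho_{I'}\notin W\rho_I$. So $I$ and $I'$ represent the two conjugacy
classes, and $F_I\neq F_{I'}$ by Lemma \ref{rho}.
\end{proof}

\section{Birational geometry}\label{geometry}

Let $C$ be a connected Dynkin diagram and $\fg_C$ the corresponding simple Lie
algebra. The involution $-w_C$ permutes the nodes of $C$. By the tables of
\cite{Bou}, the pairs $\{\alpha,\alpha'\}$ of distinct nodes which it
exchanges are
$$\begin{array}{c|c|c|c}
A_n\ (2k\leq n)&D_{2k+1}\ (k\geq2)&E_{6,I}&E_{6,II}\\
\hline
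\{\alpha_k,\alpha_{n+1-k}\}&\{\alpha_{2k},\alpha_{2k+1}\}&
\{\alpha_1,\alpha_6\}&\{\alpha_3,\alpha_5\}
\end{array}$$
For such a pair, the Springer maps of $\fg_C$ attached to $C-\{\alpha\}$ and
$C-\{\alpha'\}$ are birational onto the same orbit closure. (This is in
\cite{Na1}, and Section \ref{basic} contains an independent proof.) The diagram
$$Y\longrightarrow\overline{\cO}\longleftarrow Y'$$
which they form is the \emph{stratified Mukai flop} of type $A$, $D$,
$E_{6,I}$ or $E_{6,II}$.

Now let $\alpha\in K\subset\Delta$ and $\alpha'=-w_K\alpha$. When
$\alpha'\neq\alpha$, we say that $K-\{\alpha\}$ and $K-\{\alpha'\}$ differ by
a \emph{move}. In this case $\{\alpha,\alpha'\}$ is one of the above pairs in
a connected component $C$ of $K$. In the numbering of \cite{Fu}, Theorem 5.1,
the moves are Hirai's relations (8), (9), (10), applied inside a larger
diagram by his general principle.

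\begin{Thm}\label{main}
Let $\fg$ be simple. For $I,J\subset\Delta$, the following are equivalent:

(a) $\cO_I=\cO_J$ and $d_I=d_J$;

(b) $F_I=F_J$;

(c) $I$ and $J$ are conjugate;

(d) $I$ and $J$ are connected by a finite sequence of moves.
\end{Thm}

The equivalence of (a) and (d) is Theorem 5.2 of \cite{Fu}. We need two more
lemmas. The first goes back to Howlett and Deodhar (\cite{Ho}, \cite{De}); the
wall crossings in its proof are the twists of \cite{Na2}.

\begin{Lem}\label{walls}
Conjugate subsets $I,J$ are connected by moves.
\end{Lem}

\begin{proof}
For $z\in V$, let $\tau(z)$ be the set of simple roots orthogonal to the
dominant element of $Wz$. It depends only on the signs of the roots at $z$.
The hyperplanes $Z\cap\beta^\perp$, $\beta\in\Phi-\Phi_I$, cut the space
$Z=\Phi_I^\perp$ into chambers, and $\tau$ is constant on each chamber. Choose
dominant $z_I,z_J$ with $\tau(z_I)=I$, $\tau(z_J)=J$, and $w\in W$ with
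$w\Phi_J=\Phi_I$. Then $z_I$ and $wz_J$ lie in chambers of $Z$. A general
segment joining these two chambers crosses one hyperplane at a time. So it
suffices to compare $\tau(y+\varepsilon v)$ and $\tau(y-\varepsilon v)$, where
$y\in Z$ lies on exactly one of the hyperplanes, $v\in Z$ is normal to that
hyperplane, and $\varepsilon>0$ is small.

The roots orthogonal to $y+\varepsilon v$ span a space of dimension $|I|$, and
those orthogonal to $y$ span one of dimension $|I|+1$. Apply an element of $W$
to $y$ and $v$ so as to make $y+\varepsilon v$ dominant. Then $y$ is dominant,
and if $K=\tau(y)$, we have $\tau(y+\varepsilon v)=K-\{\alpha\}$ for some
$\alpha\in K$. In particular $(v,\alpha)>0$ and $v\perp K-\{\alpha\}$. The
scalar product of $w_K(y-\varepsilon v)=y-\varepsilon w_Kv$ with a simple root
$\beta$ is positive if $\beta\notin K$, and equals $\varepsilon(v,-w_K\beta)$
if $\beta\in K$. So this vector is dominant, and
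$\tau(y-\varepsilon v)=K-\{-w_K\alpha\}$. The two values of $\tau$ are
therefore equal or differ by a move.
\end{proof}

The second lemma is due to Namikawa (\cite{Na1}; see also \cite{Fu},
Proposition 5.7).

\begin{Lem}\label{family}
Let $I=K-\{\alpha\}$ and $I'=K-\{\alpha'\}$ differ by a move, and let
$Y\to\overline{\cO}\leftarrow Y'$ be the corresponding flop for $\fg_C$. Then
there is a diagram of varieties over $\fg$
$$T^*(G/P_I)\longrightarrow G\times^{P_K}(\overline{\cO}+\fu_K)
\longleftarrow T^*(G/P_{I'})$$
which, over each small enough Zariski open set $U\subset G/P_K$, is the
product of this flop with $U\times\fu_K$. In particular, $\cO_I=\cO_{I'}$ and
$d_I=d_{I'}$.
\end{Lem}

\begin{proof}
The algebra $\fg_C$ is a simple ideal of the Lie algebra of $L_K$. We have
$\fu_I=\fv\oplus\fu_K$, where $\fv$ is the nilradical of the parabolic
subalgebra of $\fg_C$ attached to $C-\{\alpha\}$, and
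$P_K/P_I=L_K/(L_K\cap P_I)$ is the flag variety of this subalgebra. Since
$l\cdot\fu_I=l\cdot\fv\oplus\fu_K$ for $l\in L_K$, we obtain
$$P_K\times^{P_I}\fu_I=\{(lP_I,x)\mid l\in L_K,\ x\in l\cdot\fu_I\}
=Y\times\fu_K .$$
The $P_K$-equivariant map $(lP_I,x)\mapsto x$ becomes the product of
$Y\to\overline{\cO}$ with the identity of $\fu_K$. The same holds for $I'$ and
$Y'$. Applying $G\times^{P_K}(-)$ gives the diagram, and it is a product over
every open set on which $G\to G/P_K$ has a section. Both of its arrows are
birational, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{class} gives (a)$\Rightarrow$(b), and Propositions
\ref{classical} and \ref{exceptional} give (b)$\Rightarrow$(c). Lemma
\ref{walls} gives (c)$\Rightarrow$(d), and Lemma \ref{family} gives
(d)$\Rightarrow$(a).
\end{proof}

Every parabolic subgroup is conjugate to a standard one. So Theorem
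\ref{main} and Lemma \ref{family} yield Corollary 5.9 of \cite{Fu}:

\begin{Cor}\label{flops}
Let $\fg$ be simple. If two Springer maps
$T^*(G/P)\to\overline{\cO}\leftarrow T^*(G/P')$ have equal degrees, then
$T^*(G/P)$ and $T^*(G/P')$ are birational over $\overline{\cO}$, by a finite
composition of Zariski (hence analytically) locally trivial families of
stratified Mukai flops of types $A$, $D$, $E_{6,I}$ and $E_{6,II}$.
\end{Cor}

\begin{Rem}
Simplicity is used only in (b)$\Rightarrow$(c), and it cannot be dropped. In
$B_2\times B_2$, the subsets $(\{\alpha_1\},\{\alpha_2\})$ and
$(\{\alpha_2\},\{\alpha_1\})$ have the same $F$ but are not conjugate.
\end{Rem}

\section{The graph of a stratified Mukai flop}\label{basic}

This section uses none of the preceding results. Let $\{\alpha,\alpha'\}$ be
one of the pairs listed in Section \ref{geometry}, with $C=\Delta$. Put
$Q=P_{\Delta-\{\alpha\}}$, $Q'=P_{\Delta-\{\alpha'\}}$ and $P=Q\cap Q'$, and
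let $\fu,\fu'$ be the nilradicals attached to $Q,Q'$.

Give weight $1$ to $\alpha$ and $\alpha'$, and weight $0$ to the other nodes.
This is the weighted Dynkin diagram of a nilpotent orbit $\cO$, namely
$[2^k,1^{n+1-2k}]$, $[2^{2k},1^2]$, $2A_1$ or $A_2+2A_1$ in the four cases
(\cite{CM}). The weights define a grading $\fg=\bigoplus\fg_i$; put
$\fn=\bigoplus_{i\geq2}\fg_i$. As for any nilpotent orbit, the
Jacobson--Morozov map $\mu:G\times^P\fn\to\overline{\cO}$ is projective and
birational (see \cite{Na3}, (2.3)). The next statement is due to Fu
(\cite{Fu}, Theorem 6.1). We follow his idea of factoring $\mu$, with one
dimension count for all four cases.

\begin{Thm}\label{graph}
We have $\fn=\fu\cap\fu'$, and the Springer maps $\pi,\pi'$ of $Q,Q'$ are
birational onto $\overline{\cO}$. The natural maps
$$T^*(G/Q)\stackrel{\nu}{\longleftarrow}G\times^P\fn
\stackrel{\nu'}{\longrightarrow}T^*(G/Q')$$
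identify $G\times^P\fn$ with the closure of the graph of the flop, and they
are the contractions of the two extremal rays of $\mu$.
\end{Thm}

\begin{proof}
The component of $\Delta-\{\alpha'\}$ containing $\alpha$ is either of type
$A$, or of type $D_5$ with $\alpha$ as an end node. So a root which does not
involve $\alpha'$ involves $\alpha$ at most once. The same is true with
$\alpha$ and $\alpha'$ exchanged, whence $\fn=\fu\cap\fu'$. Thus $\nu$ and
$\nu'$ are defined, $\mu=\pi\nu=\pi'\nu'$, and
$$\dim G\times^P\fn=\dim(\fu+\fu')+\dim(\fu\cap\fu')=\dim\fu+\dim\fu' .$$
By the symmetry of the diagram, this is the dimension of $T^*(G/Q)$ and of
$T^*(G/Q')$. The maps $\nu,\nu'$ are proper and generically injective because
$\mu$ is. Hence they are surjective and birational, and $\pi,\pi'$ are
birational onto $\overline{\cO}$.

As $G/P\to G/Q\times G/Q'$ is a closed embedding, so is $(\nu,\nu')$. Its image
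is therefore the closure of the graph of $\nu'\nu^{-1}$. Finally, let $H,H'$
be the pull-backs to $G\times^P\fn$ of the ample generators of the Picard
groups of $G/Q$ and $G/Q'$. They are nef and form a basis of the Picard group.
A complete curve is contracted by $\nu$ (resp.\ $\nu'$) exactly when it has
degree $0$ on $H$ (resp.\ $H'$). Curves of both kinds exist in the zero
section $G/P$, so they span the two extremal rays.
\end{proof}

\section{Appendix: Ratios of degrees}

Proposition \ref{class} and Lemma \ref{mean} have the following consequence.

\begin{Cor}
If $\cO_I=\cO_J$, then $d_I/d_J=c_I/c_J$, where $c_I$ and $c_J$ are given by
{\upshape(\ref{c})}.
\end{Cor}

As a check, we apply this to the four relations of exceptional type in
Hirai's list which change the degree.
$$\begin{array}{c|c|c|c}
\fg&\text{orbit}&\text{Levi types}&\text{ratio of degrees}\\
\hline
G_2&G_2(a_1)&\tilde A_1,\ \ A_1&1:3\\
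F_4&F_4(a_3)&\tilde A_2+A_1,\ \ A_2+\tilde A_1,\ \ B_2&1:4:6\\
E_6&D_4(a_1)&2A_2+A_1,\ \ A_3+A_1&1:3\\
E_8&E_8(a_7)&A_4+A_3,\ \ A_5+A_1&1:10
\end{array}$$
The last three rows agree with the degrees obtained from the Springer
correspondence in the appendix of \cite{Fu}. The first row shows that the
entry $2$ for $G_2$ in the preprint version of that appendix should read $3$.

\end{document}
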